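\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Hodge diamonds and elliptic homotopy type]{Hodge diamonds and
elliptic homotopy type in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Amor\'os and Biswas stated a characterization, by Hodge diamonds, of the
simply connected compact K\"ahler surfaces and threefolds with elliptic
homotopy type. One of its implications fails for the blow--up of
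$\bP^3_{\bC}$ at two points. The missing condition is identified, and the
corrected characterization is given a short proof, based on the roots of
the Poincar\'e polynomial and on a torus bundle.
\end{abstract}

\maketitle

\section{Introduction}

A 1--connected closed manifold $X$ has \emph{elliptic homotopy type} when
$\bigoplus_i\pi_i(X)\otimes\bQ$ is finite dimensional. Projective spaces,
and more generally 1--connected compact homogeneous spaces, are the
standard examples. Amor\'os and Biswas \cite{AB} studied this property for
compact K\"ahler manifolds of dimension at most three. The purpose of this
note is to prove their characterization by simpler means, and to correct
it in one case.

In dimension two their result \cite[Theorem 1.1 and \S~3]{AB} holds as
stated.

\begin{thm}\label{t:2}
For a 1--connected compact complex surface $X$ the following are
equivalent:
\begin{enumerate}
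\item $X$ has elliptic homotopy type;
\item $h^{p,q}(X)=0$ for $p\neq q$, and $h^{1,1}(X)\in\{1,2\}$;
\item $X$ is $\bP^2_{\bC}$, a Hirzebruch surface, or a surface of general
type with $q=p_g=0$, $K_X^2=8$ and $c_2=4$.
\end{enumerate}
\end{thm}

In dimension three, consider the space of quadratic relations in rational
cohomology, together with its multiplication by linear forms:
\begin{equation}\label{e:mu}
\begin{gathered}
R\,=\,\ker\bigl(S^2H^2(X)\stackrel{\cup}{\longrightarrow}H^4(X)\bigr),\\
\mu\,:\,H^2(X)\otimes R\,\longrightarrow\,S^3H^2(X).
\end{gathered}
\end{equation}
Here $\mu$ is the product in the symmetric algebra of $H^2(X)$.

\begin{thm}\label{t:3}
Let $X$ be a 1--connected compact K\"ahler threefold. For $X$ to have
elliptic homotopy type it is necessary and sufficient that its Hodge
diamond be
\begin{equation}\label{e:diamond}
\begin{array}{ccccccc}
   &   &   & 1 &   &   &   \\
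   &   & 0 &   & 0 &   &   \\
   & 0 &   & r &   & 0 &   \\
 0 &   & 0 &   & 0 &   & 0 \\
   & 0 &   & r &   & 0 &   \\
   &   & 0 &   & 0 &   &   \\
   &   &   & 1 &   &   &   \end{array}
\qquad\text{with } r\in\{1,2,3\},
\end{equation}
and that, in case $r=3$, the map $\mu$ be injective (equivalently, that
$\pi_4(X)$ be finite).
\end{thm}

Theorem 1.3 of \cite{AB} is this statement without the condition on $\mu$.
\emph{In that form it is false.} The product $(\bP^1_{\bC})^3$ and the
blow--up of $\bP^3_{\bC}$ at two points both have the diamond
\eqref{e:diamond} with $r=3$, and only the first has elliptic homotopy
type (Example \ref{ex:blowup}). Theorem \ref{t:3} retains every other
assertion of the original theorem, namely the whole of the necessity and
the sufficiency for $r=1,2$, and it decides the remaining case.

The proof in \cite{AB} bounds the Betti numbers through the inequalities
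of Friedlander and Halperin \cite{FH}, Lusternik--Schnirelmann category,
and Halperin's theorem on the Euler characteristic \cite{H}. It discards a
fourth diamond by the Miyaoka--Yau inequality. For the converse it uses
the formality of K\"ahler manifolds, normal forms for the cohomology
relations, and Koszul complexes. The closest later work is that of
Herrmann \cite{He}, who characterized all 1--connected closed six
dimensional manifolds with elliptic homotopy type. He starts from the
degrees of generators allowed by \cite{FH}, and computes with cubic forms
and regular sequences. For $b_2=3$ his condition is that $R$ be spanned by
a regular sequence, so the topological part of Theorem \ref{t:3},
including the need for an extra condition, can also be deduced from his
work. The extension to fourfolds by Su and Yang \cite{SY} likewise rests
on \cite{FH}.

None of these tools enters our proof of Theorem \ref{t:3}. The Poincar\'e
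polynomial of a formal manifold with elliptic homotopy type has its roots
on the unit circle, and two coefficients of its logarithm give all the
restrictions on Betti numbers that we need. For the converse, we pass to
the torus bundle that kills $H^2$, and Poincar\'e duality shows that its
cohomology is an exterior algebra. From rational homotopy theory we assume
only the construction and basic properties of minimal models. From complex
geometry we use Hodge theory, Riemann--Roch, the
Kodaira--Akizuki--Nakano vanishing theorem and Bogomolov's inequality in
rank two. The list in Theorem \ref{t:2}(iii) also requires, as in
\cite{AB}, the classification of surfaces and Yau's uniformization
theorem.

The individual devices have their own history. Lemma \ref{l:formal}(ii) is
a theorem of Miller \cite{Mil}, of which we include a short proof. The
product formula \eqref{e:product} comes from the bigraded model of
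Halperin and Stasheff \cite{HS}, and the zeros of the Poincar\'e
polynomial were linked to the growth of homotopy groups by F\'elix and
Thomas \cite{FT}. Killing $H^2$ by circle bundles is common in the study
of biquotients; see for instance \cite{D}.

\section{Betti numbers of manifolds with elliptic homotopy type}

Throughout this section $M$ is a 1--connected closed manifold of real
dimension $m$, with Betti numbers $b_i$. Cohomology has rational
coefficients.

We recall what is needed about the minimal model $(\wedge V,d)$ of $M$
(see \cite[\S\S~12--15]{FHT}). It is a free commutative differential
graded algebra with cohomology $H^*(M)$, the image of $d$ consists of
decomposable elements, and $V^n\cong{\rm Hom}(\pi_n(M),\bQ)$ naturally.
Thus $M$ has elliptic homotopy type exactly when $\dim V<\infty$. The model
is built one degree at a time, with
\begin{equation}\label{e:step}
\begin{split}
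V^n\,\cong\;&{\rm coker}\bigl(H^n(\wedge V^{<n})\to H^n(M)\bigr)\\
&\oplus\,\ker\bigl(H^{n+1}(\wedge V^{<n})\to H^{n+1}(M)\bigr).
\end{split}
\end{equation}
The differential is zero on the first summand, and sends each class in the
second to a cocycle representing it.

\begin{ex}\label{ex:exterior}
Suppose that $H^*(M)$ is an exterior algebra on classes of odd degree.
Choosing cocycles for these classes shows that $(H^*(M),0)$ is the minimal
model, so $M$ has elliptic homotopy type.
\end{ex}

The manifold $M$ is \emph{formal} if there is a quasi--isomorphism of
differential graded algebras $(\wedge V,d)\to(H^*(M),0)$.

\begin{lem}\label{l:formal}
Let $k\ge2$, and suppose that $b_i=0$ for $0<i<k$. Let $N$ be a complement
in $V^{2k-1}$ to the subspace of cocycles.
\begin{enumerate}
\item The differential is injective on the subspace $N\cdot V^{2k-1}$.
\item If $m\le4k-2$, then $M$ is formal.
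\end{enumerate}
\end{lem}

\begin{proof}
We have $V^{<k}=0$, so decomposable elements have degree at least $2k$.
Hence $d=0$ in degrees $\le2k-2$, there are no nonzero coboundaries in
degrees $\le2k-1$, and $dN\subset\wedge V^k$.

(i) Let $\{x_i\}$ be a basis of $N$, and $\{z_j\}$ a basis of the cocycles
in $V^{2k-1}$. The $dx_i$ are linearly independent in $\wedge V^k$. As
$\wedge V$ is free, the elements
$$
d(x_ix_l)=(dx_i)x_l-(dx_l)x_i\quad(i<l),\qquad d(x_iz_j)=(dx_i)z_j
$$
are linearly independent too.

(ii) By (i), there is a linear form $\int$ on $\wedge V$ that vanishes on
$N\cdot V^{2k-1}$ and in all degrees other than $m$, and that evaluates
cocycles of degree $m$ on the fundamental class $[M]$. Choose a
representing cocycle $s(h)$ for each $h\in H^*(M)$, linearly and
preserving degrees. By Poincar\'e duality, the formula
$$
\langle\varphi(a)\,h,[M]\rangle\,=\,\textstyle\int a\,s(h)
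\qquad\text{for all }h\in H^*(M)
$$
defines a graded linear map $\varphi:\wedge V\to H^*(M)$. It sends every
cocycle to its class, so it is a quasi--isomorphism of complexes.

It remains to check that $\varphi(ab)=\varphi(a)\varphi(b)$ for
homogeneous $a,b$ of degrees $|a|\ge|b|\ge k$. If $|a|\le2k-2$, both are
cocycles and this is clear. Otherwise $|ab|\ge3k-1>m-k$, so
$H^{|ab|}(M)=0$ unless $|ab|=m$. When $|ab|=m$ we have $|b|\le2k-1$, and
by linearity we may assume that $b$ is a cocycle or that $b\in N$. In the
first case $b=s(\varphi(b))$, so
$$
\langle\varphi(a)\varphi(b),[M]\rangle\,=\,\textstyle\int ab\,=\,
\langle\varphi(ab),[M]\rangle .
$$
In the second case $|a|=2k-1$ and $m=4k-2$, and both $\varphi(ab)$ and
$\varphi(b)$ are zero because $\int$ vanishes on $N\cdot V^{2k-1}$.
\end{proof}

The next proposition is the only obstruction to ellipticity that we will
use.

\begin{prop}\label{p:bounds}
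Let $k\ge2$, and suppose that $m\le3k$ and that $b_i=0$ for $0<i<k$. If
$M$ has elliptic homotopy type, then $b_k\le m/k$. If moreover $m=3k$,
then $b_k\,b_{k+1}\le1$.
\end{prop}

\begin{proof}
Since $3k\le4k-2$, Lemma \ref{l:formal} allows us to construct $\wedge V$
as the minimal model of $(H^*(M),0)$. Give $H^i(M)$ \emph{weight} $i$. By
induction on $n$, the algebra $\wedge V^{<n}$ acquires a second grading by
weight, positive on generators and preserved by $d$ and by the map to
$H^*(M)$. Indeed, the two summands in \eqref{e:step} are then graded by
positive weights, and we choose representatives that are homogeneous for
the weight.

The part of $\wedge V$ of weight $i$ is a finite dimensional complex, whose
cohomology is $H^i(M)$, placed in degree $i$. Take a basis of $V$
homogeneous for both gradings, and write $w(v)$ for the weight of a basis
element $v$. Counting monomials with signs, we obtain
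\begin{equation}\label{e:product}
\sum_i(-1)^ib_i\,t^i\,=\,
\frac{\prod_{|v|\text{ odd}}\,(1-t^{w(v)})}
{\prod_{|v|\text{ even}}\,(1-t^{w(v)})}\, .
\end{equation}
Both products are finite because $\dim V<\infty$. So all roots of
$P(t)=\sum b_it^i$ lie on the unit circle, that is,
$P(t)=\prod_{j=1}^m(1-\zeta_jt)$ with $|\zeta_j|=1$. Therefore the
coefficient of $t^n$ in
$$
\log P(t)\,=\,-\sum_{n\ge1}(\zeta_1^n+\cdots+\zeta_m^n)\,\frac{t^n}{n}
$$
has absolute value at most $m/n$.

On the other hand $P(t)=1+b_kt^k+b_{k+1}t^{k+1}+\cdots$ and $3k>2k+1$, so
the coefficients of $t^k$ and $t^{2k+1}$ in $\log P(t)$ are
$$
b_k\qquad\text{and}\qquad b_{2k+1}-b_kb_{k+1}\, .
$$
The first gives $b_k\le m/k$. If $m=3k$, then $b_{2k+1}=b_{k-1}=0$, and
the second gives $b_kb_{k+1}\le3k/(2k+1)<2$.
\end{proof}

Now let $\widehat M\to M$ be the principal $(S^1)^{b_2}$--bundle whose
Chern classes form a basis of $H^2(M;\bZ)={\rm Hom}(\pi_2(M),\bZ)$. Its
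total space is a closed manifold of dimension $m+b_2$.

\begin{lem}\label{l:torus}
The manifold $\widehat M$ is 1--connected, and its minimal model is
$\wedge V/(V^2)$. In particular, $\widehat M$ has elliptic homotopy type
exactly when $M$ does, and
$$
b_2(\widehat M)=0,\qquad b_3(\widehat M)=\dim V^3,\qquad
b_4(\widehat M)=\dim V^4 .
$$
\end{lem}

\begin{proof}
The boundary map $\pi_2(M)\to\bZ^{b_2}$ evaluates the Chern classes, so it
is onto with finite kernel. By the homotopy sequence, $\widehat M$ is
1--connected, $\pi_2(\widehat M)$ is finite, and
$\pi_i(\widehat M)\cong\pi_i(M)$ for $i\ge3$. The induced map of minimal
models therefore kills $V^2$ and is bijective on indecomposables of degree
$\ge3$. This identifies the model of $\widehat M$ with $\wedge V/(V^2)$.
That algebra has no decomposables below degree six, so its differential
vanishes in degrees $\le4$, which gives the Betti numbers.
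\end{proof}

\section{Elliptic homotopy type for compact complex surfaces}

For surfaces the torus bundle is so small that its dimension determines
its cohomology.

\begin{proof}[Proof of Theorem \ref{t:2}]
The surface $X$ is K\"ahler because $b_1(X)=0$ is even
\cite[Ch.~IV, \S~3]{BHPV}. Its odd Betti numbers vanish, and
$b_2=2p_g+h^{1,1}$ with $h^{1,1}\ge1$. So (ii) just says that $b_2\le2$.
Proposition \ref{p:bounds}, with $k=2$ and $m=4$, shows that (i) implies
(ii).

Assume (ii), and recall that $b_1(\widehat X)=b_2(\widehat X)=0$. If
$b_2(X)=1$, then $\widehat X$ has dimension five, so it is a rational
homology sphere. If $b_2(X)=2$, then $\widehat X$ has dimension six and,
being a torus bundle, Euler characteristic zero. Hence
$b_3(\widehat X)=2$, and by Poincar\'e duality $H^*(\widehat X)$ is the
exterior algebra on $H^3(\widehat X)$. In both cases (i) follows from
Example \ref{ex:exterior} and Lemma \ref{l:torus}.

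The equivalence with (iii) is obtained essentially as in \cite{AB}. Every
surface in (iii) has $b_2=c_2-2\le2$. Conversely, (ii) and Noether's
formula give $K_X^2=10-b_2>0$, so $X$ is rational or of general type
\cite[Ch.~VI, \S~1]{BHPV}. The rational surfaces with $b_2\le2$ are the
plane and the Hirzebruch surfaces. If $X$ is of general type with $b_2=2$,
it has the invariants listed in (iii). If $X$ were of general type with
$b_2=1$, then $K_X$ would be ample with $K_X^2=9=3c_2$. By Yau's theorem
\cite{Y} the universal cover of such a surface is the ball, whereas $X$ is
compact and 1--connected.
\end{proof}

\section{Elliptic homotopy type for compact K\"ahler threefolds}

The Betti numbers are read off directly from Proposition \ref{p:bounds}.

\begin{prop}\label{p:betti}
A 1--connected compact K\"ahler threefold with elliptic homotopy type has
$b_2\le3$ and $b_3=0$.
\end{prop}

\begin{proof}
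Taking $k=2$ and $m=6$ gives $b_2\le3$ and $b_2b_3\le1$. Since $b_2\ge1$
and $b_3$ is even, $b_3=0$.
\end{proof}

To exclude holomorphic $2$--forms we use two classical theorems about a
smooth projective threefold $X$ with an ample line bundle $L$:
\begin{itemize}
\item (Kodaira--Akizuki--Nakano \cite[Ch.~1, \S~2]{GH}.)
$H^q(X,\Omega^p_X\otimes L^{-1})=0$ for $p+q<3$.
\item (Bogomolov; see \cite[Theorem 7.3.1]{HL}.) If $\cF$ is a
torsion--free sheaf of rank two, slope semistable with respect to $L$,
then $(4c_2(\cF)-c_1(\cF)^2)\cdot c_1(L)\ge0$.
\end{itemize}
The following statement is known as a consequence of the Miyaoka--Yau
inequality; see \cite[Proposition 4.3]{AB} for the case we need, and
\cite[Proposition 28]{S}. We apply Bogomolov's inequality to a quotient of
the tangent bundle, in the spirit of \cite{Miy}. Here the $2$--form itself
supplies the quotient.

\begin{prop}\label{p:forms}
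A compact K\"ahler threefold $X$ with $h^{1,1}=1$ and $h^{2,0}>0$
satisfies $\chi(\cO_X)\le0$.
\end{prop}

\begin{proof}
By Riemann--Roch, $24\chi(\cO_X)=c_1(X)c_2(X)$, so we may assume that
$c_1(X)\neq0$ in $H^2(X)$. Let $\omega$ be a K\"ahler form. The first Chern
class of any line bundle is a real multiple of $[\omega]$, and the bundle
is ample when the multiple is positive. So $K_X$ or $K_X^{-1}$ is ample.
In the second case the vanishing theorem gives $h^{2,0}=h^{3,1}=0$. Hence
$K_X$ is ample, and we normalize $[\omega]=c_1(K_X)$.

Let $\sigma\neq0$ be a holomorphic $2$--form; it is closed. If $\sigma$
vanished along a prime divisor $D$, then, writing $[D]=\lambda[\omega]$
with $\lambda>0$, we would get
$$
0\,=\,\int_D\sigma\wedge\bar\sigma\,=\,
\lambda\int_X\sigma\wedge\bar\sigma\wedge\omega\,>\,0 .
$$
So the zeros of $\sigma$ have codimension at least two. Viewed as a section
of $TX\otimes K_X\cong\Omega^2_X$, it therefore gives an exact sequence
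$$
0\longrightarrow K_X^{-1}\longrightarrow TX\longrightarrow\cF
\longrightarrow0
$$
with $\cF$ torsion--free of rank two, $c_1(\cF)=0$ and $c_2(\cF)=c_2(X)$.

If $\cF$ were not semistable, it would have a torsion--free quotient of
rank one and negative degree. The dual of this quotient would be an ample
line bundle $L$ with a nonzero map to $\Omega^1_X$, contrary to
$H^0(X,\Omega^1_X\otimes L^{-1})=0$. So Bogomolov's inequality applies,
and gives $24\chi(\cO_X)=-c_2(\cF)\cdot c_1(K_X)\le0$.
\end{proof}

\begin{cor}\label{c:necessary}
A 1--connected compact K\"ahler threefold $X$ with elliptic homotopy type
has one of the Hodge diamonds \eqref{e:diamond}.
\end{cor}

\begin{proof}
By Proposition \ref{p:betti}, the odd Betti numbers vanish and
$2h^{2,0}+h^{1,1}\le3$. If $h^{2,0}>0$, then $h^{2,0}=h^{1,1}=1$ and
$\chi(\cO_X)=2$, which Proposition \ref{p:forms} forbids. So $h^{2,0}=0$,
and the symmetries of the diamond give the rest.
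\end{proof}

It remains to decide which threefolds with these diamonds have elliptic
homotopy type.

\begin{prop}\label{p:sufficient}
Let $X$ be a 1--connected compact K\"ahler threefold with Hodge diamond
\eqref{e:diamond}, and let $\mu$ be the map in \eqref{e:mu}. Then
$\ker\mu\cong{\rm Hom}(\pi_4(X),\bQ)$, and this space is zero for $r\le2$.
The threefold $X$ has elliptic homotopy type if and only if $\ker\mu=0$.
\end{prop}

\begin{proof}
By the Hard Lefschetz Theorem, $S^2H^2(X)\to H^4(X)$ is onto, so
$\dim R=r(r-1)/2$. Since $H^3(X)=H^5(X)=0$, the first steps
\eqref{e:step} of the minimal model of $X$ are
$$
V^2=H^2(X),\qquad d:V^3\stackrel{\sim}{\longrightarrow}R,\qquad
V^4\cong\ker\mu .
$$
For $r\le2$ we have $\dim R\le1$, so $\mu$ is injective, because a
polynomial ring has no zero divisors. By Lemma \ref{l:torus}, the manifold
$\widehat X$, of dimension $6+r$, has
$$
b_1=b_2=0,\qquad b_3=r(r-1)/2,\qquad b_4=\dim\ker\mu .
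$$

Suppose that $\ker\mu\neq0$. Then $r=3$, so $\widehat X$ has dimension
nine and $b_3b_4\ge3$. By Proposition \ref{p:bounds} with $k=3$, it does
not have elliptic homotopy type, and neither does $X$.

Suppose that $\ker\mu=0$. By Example \ref{ex:exterior} and Lemma
\ref{l:torus}, it suffices to see that $H^*(\widehat X)$ is an exterior
algebra on odd classes. For $r=1,2$ this is immediate from Poincar\'e
duality: $\widehat X$ has the cohomology algebra of $S^7$, respectively of
$S^3\times S^5$.

For $r=3$, the nonzero Betti numbers of $\widehat X$ are $1,3,3,1$, in
degrees $0,3,6,9$. Let $v\in V^5$. As $V^4=0$, we can write $dv=p+q$ with
$p\in S^3V^2$ and $q\in\wedge^2V^3$. Then $dq=d^2v=0$, so $q=0$ by Lemma
\ref{l:formal}(i), applied with $k=2$ and $N=V^3$. Thus $\wedge V/(V^2)$
has no nonzero coboundaries in degree six. The cup product
$\wedge^2H^3(\widehat X)\to H^6(\widehat X)$ is therefore injective, hence
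bijective. By Poincar\'e duality, so is
$\wedge^3H^3(\widehat X)\to H^9(\widehat X)$. Hence $\widehat X$ has the
cohomology algebra of $S^3\times S^3\times S^3$.
\end{proof}

Since $\pi_4(X)$ is finitely generated, Theorem \ref{t:3} follows from
Corollary \ref{c:necessary} and Proposition \ref{p:sufficient}. The three
diamonds are realized, with elliptic homotopy type, by $\bP^3_{\bC}$,
$\bP^1_{\bC}\times\bP^2_{\bC}$ and $(\bP^1_{\bC})^3$. We finish by showing
that the condition on $\mu$ cannot be dropped.

\begin{ex}\label{ex:blowup}
Let $X$ be the blow--up at two distinct points of $\bP^3_{\bC}$, or of a
smooth quadric in $\bP^4_{\bC}$. It is projective and 1--connected, and it
has the diamond \eqref{e:diamond} with $r=3$. A basis $h,e_1,e_2$ of
$H^2(X)$ is given by a hyperplane section missing the two points and by
the two exceptional divisors. These three divisors are disjoint, so $R$ is
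spanned by $he_1$, $he_2$ and $e_1e_2$. The nonzero element
$$
e_2\otimes he_1-e_1\otimes he_2
$$
lies in $\ker\mu$, and so $X$ does not have elliptic homotopy type. This
agrees with Herrmann's observation \cite[\S~3.2]{He} that the connected sum
of three copies of $\bP^3_{\bC}$, which has the same real cohomology
algebra as $X$, is not rationally elliptic.
\end{ex}

\begin{rem}
The step that fails in \cite{AB} comes just after Lemma 4.6 there, where
all cubic relations are claimed to follow from the three quadratic ones.
In Example \ref{ex:blowup} the cubes $h^3,e_1^3,e_2^3$ remain independent
modulo the ideal generated by $R$, although $b_6=1$. The list of Fano
threefolds in \cite[Proposition 4.8]{AB} is affected as well. For instance,
it contains the blow--up of the quadric at two general points, which is
number 19 in the table for $b_2=3$ in \cite{MM}.
\end{rem}

\end{document}
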